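# Lepton-universal $b\to s\ell^+\ell^-$ with symmetry-protected $B$-meson mixing from gauged $\prod_{i=1}^3U(1)_{B_i-L_i}$

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct a renormalizable, anomaly-free model with gauged $\prod_{i=1}^3U(1)_{B_i-L_i}$ that gives $\Delta C_9^e=\Delta C_9^\mu\simeq-1$. A custodial $Z_3$ symmetry makes the tree-level contributions of two $Z'$ bosons to $B_s$ and $B_d$ mixing cancel for any gauge couplings and kinetic mixing. This provides an ultraviolet completion of the $Z'$-tandem mechanism, whose existence was left open by Buras. The model keeps $K$ and $D$ mixing far below their limits, reproduces the CKM matrix, has no physical Goldstone boson, and yields the two-zero neutrino texture $A_1$. We derive the residual mixing caused by $Z_3$ breaking. In an example, the $B_s$ mixing amplitude changes by less than 2% at tree level. A single $Z'$ with a left-handed $bs$ coupling, the same $\Delta C_9$ and the same leptonic contact interaction would change it by 150%.

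## I. Introduction

Rates and angular distributions of $b\to s\mu^+\mu^-$ decays continue to deviate from the standard model (SM) predictions [1], while $R_K$ and $R_{K^*}$ now agree with lepton universality [2]. Global fits [3,4] therefore point to

$$\Delta C_9^e\simeq\Delta C_9^\mu\approx-1 . \tag{1}$$

For instance, a recent six-parameter fit gives $\Delta C_9^\mu=-0.77\pm0.20$ [4]. Underestimated charm loops remain a possible explanation [5]. Here we assume that the effect is new physics.

Geng and Okada [6] addressed the earlier data by gauging $B-L$ separately for each family. Their shift affects muons but not electrons, and it reaches the required size only if tree-level meson mixing is tuned against unrelated box diagrams. Their neutrino texture, $B_3$, needs $\sum m_\nu>0.19$ eV and now conflicts with the combined CMB and BAO bound [7].

Equation (1) is difficult for $Z'$ models in general, because LEP and the LHC limit the electron coupling while $B_s$ mixing limits the $bs$ coupling [8,9]. Existing models give up exact universality [5,10] or survive in a narrow region [11]. Two ways of removing the mixing bound are closest to our work.

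- Buras and Stangl [12] study a right-handed $bs$ coupling equal to about $0.1$ of the left-handed one. This ratio must be matched to hadronic matrix elements. The resulting bound from $D$ mixing is only three times weaker than the original one, unless it is tuned away as well.
- Buras [13] observed that two bosons cancel in the mixing if their $bs$ couplings, divided by their masses, have equal moduli and a relative phase of $90^\circ$. In this "$Z'$ tandem" both conditions are imposed by hand, and contributions to $\Delta m_K$ and $\Delta m_D$ remain. He left open whether an ultraviolet completion exists.

A related cancellation occurs for degenerate bosons of a horizontal $SU(2)$. In Ref. [14], however, $D$ mixing required lifting the degeneracy.

In this work we obtain both tandem conditions from a $Z_3$ symmetry, using the gauge group of Ref. [6]. To our knowledge this is the first complete model of the tandem. It gives Eq. (1) with exact electron–muon universality in the symmetric limit, needs no degeneracy of the $Z'$ masses, and also suppresses $K$ and $D$ mixing. We use three known ingredients: $Z'$ couplings induced by vector-like quarks [15], a $Z_3$ flavor charge [16], and texture zeros from gauged lepton numbers [17].

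Section II presents the fields, the scalar, gauge and fermion sectors, and then the flavor and collider observables. Section III evaluates them at a benchmark point. Section IV contains our conclusions.

## II. Model setup and phenomenology

We gauge $X_i=B_i-L_i$ for $i=1,2,3$. The fermions are the SM families, three right-handed neutrinos $N_i$, and four vector-like quark doublets $Q_{0,1,2}$ and $Q'$. The scalars are four doublets with hypercharge $1/2$ and eight SM singlets. Tables I and II list the charges. All anomalies cancel, since each family is anomaly-free under its own $B-L$, no family carries two different $X_i$, and the new quarks are vector-like.

**Table I.** Fermion charges. The fields $q_j,L_j$ are left-handed doublets, and $u_j,d_j,e_j,N_j$ are right-handed singlets.

| | $q_j,u_j,d_j$ | $L_j,e_j,N_j$ | $Q_0$ | $Q_1$ | $Q_2$ | $Q'$ |
|---|---|---|---|---|---|---|
| $X_1$ | $\delta_{1j}/3$ | $-\delta_{1j}$ | $-1$ | $1$ | $0$ | $0$ |
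| $X_2$ | $\delta_{2j}/3$ | $-\delta_{2j}$ | $-2/3$ | $1/3$ | $4/3$ | $1/3$ |
| $X_3$ | $\delta_{3j}/3$ | $-\delta_{3j}$ | $0$ | $1$ | $-1$ | $0$ |

**Table II.** Scalar charges. The $H_i$ are doublets and the other fields are singlets.

| | $H_0$ | $H_1,\Phi$ | $H_2$ | $H_3,\chi$ | $\phi_0$ | $\phi_1$ | $\phi_2$ | $S_1$ | $S_2$ | $\Phi'$ |
|---|---|---|---|---|---|---|---|---|---|---|
| $X_1$ | $0$ | $1/3$ | $-1/3$ | $0$ | $1$ | $-1$ | $0$ | $2$ | $0$ | $1$ |
| $X_2$ | $0$ | $-1/3$ | $0$ | $-1/3$ | $1$ | $0$ | $-1$ | $0$ | $2$ | $-1$ |
| $X_3$ | $0$ | $0$ | $1/3$ | $1/3$ | $0$ | $-1$ | $1$ | $0$ | $0$ | $0$ |

From now on $X(\psi)$ denotes the charge vector of a field $\psi$ in the basis

$$(X_a,X_b,X_c)=(X_1+X_2,\ X_3,\ X_1-X_2-X_3). \tag{2}$$

The vectors $x_k\equiv X(\phi_k)$ are $(2,0,0)$, $(-1,-1,0)$ and $(-1,1,0)$. With $\omega=e^{2\pi i/3}$, they satisfy

$$x_k=\omega^{-k}n+\omega^kn^*,\qquad n=\frac13\sum_k\omega^kx_k=\Big(1,-\frac{i}{\sqrt3},0\Big). \tag{3}$$

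The tables also give $X(Q')=X(q_2)$ and

$$X(Q_k)-X(q_2)=-x_k,\quad X(q_3)-X(q_2)=\frac{x_2}{3},\quad X(q_1)-X(q_2)=X(\Phi)=\Big(0,0,\frac23\Big). \tag{4}$$

We define a $Z_3$ transformation, with $k$ taken modulo 3, by

$$\phi_k\to\phi_{k+1},\qquad Q_k\to Q_{k+1},\qquad \psi\to\omega\psi\ \ \text{for}\ \ \psi=Q',q_3,u_3,d_3,H_2,H_3 . \tag{5}$$

Like the custodial symmetry of the SM, it is respected by the dominant scalar and Yukawa interactions but not by the gauge interactions.

The Yukawa and mass terms are

$$\begin{aligned}-\mathcal L_0={}&\sum_i\big(y^u_{ii}\bar q_i\tilde H_0u_i+y^d_{ii}\bar q_iH_0d_i+y^\nu_i\bar L_i\tilde H_0N_i+y^\ell_i\bar L_iH_0e_i\big)\\&+y^d_{12}\bar q_1H_1d_2+y^u_{13}\bar q_1\tilde H_2u_3+y^u_{23}\bar q_2\tilde H_3u_3+\text{h.c.},\end{aligned} \tag{6}$$

$$-\mathcal L_Q=\sum_k\Big[M\bar Q_{kL}+\big(y\,\bar q_2+y'\omega^{-k}\bar Q'_L\big)\phi_k\Big]Q_{kR}+\big(M'\bar Q'_L+y''\chi\,\bar q_3\big)Q'_R+\text{h.c.}, \tag{7}$$

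$$-\mathcal L_N=\tfrac12y^N_{11}S_1\bar N_1^CN_1+\tfrac12y^N_{22}S_2\bar N_2^CN_2+y^N_{12}\phi_0\bar N_1^CN_2+y^N_{13}\phi_1^*\bar N_1^CN_3+\text{h.c.}, \tag{8}$$

where $\tilde H=i\sigma_2H^*$. Only $y^N_{12}$ and $y^N_{13}$ break $Z_3$, and we take them small. The factors $\omega^{-k}$ in Eq. (7) are required by Eq. (5). We take all quark couplings real except $y^u_{13}$, which supplies the CKM phase.

The symmetries allow four more Yukawa terms. The term $\sum_k\omega^k\bar Q_{kL}\phi_k^*Q'_R$ only shifts $M'$ in Eq. (17) below, so we omit it. The other three are $\bar q_2\tilde H_1u_1$, $\bar q_3H_2d_1$ and $\bar q_3H_3d_2$. Each is protected by the chiral symmetry of a light quark. We set them to zero and state the required accuracy in Sec. III.

*Scalar sector.* The potential is

$$V=V_\phi+V_{\rm link}+V_{\rm rest}, \tag{9}$$

$$V_\phi=-\mu_\phi^2\sum_k|\phi_k|^2+\lambda\Big(\sum_k|\phi_k|^2\Big)^2+\lambda'\sum_{k<l}\big(|\phi_k|^2-|\phi_l|^2\big)^2-\big(\kappa\,\phi_0\phi_1\phi_2+\text{h.c.}\big), \tag{10}$$

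$$\begin{aligned}-V_{\rm link}={}&\lambda_\chi\phi_2^*\chi^3+\lambda_\Phi\Phi'^*\Phi^3+\mu_1S_1^*\Phi'\phi_0+\mu_2S_2^*\Phi'^*\phi_0\\&+\mu_3\Phi H_1^\dagger H_0+\mu_4\chi H_3^\dagger H_0+\mu_5\Phi^*H_2^\dagger H_3+\text{h.c.}\end{aligned} \tag{11}$$

Here $V_\phi$ is the most general $Z_3$-invariant potential of the $\phi_k$. The part $V_{\rm rest}$ contains the remaining $Z_3$-invariant, phase-independent mass and quartic terms. The couplings $\lambda_\chi$ and $\mu_{1,2,4}$ break $Z_3$. We treat $V_{\rm link}$ and the portal couplings as perturbations and neglect further phase-dependent quartics.

Let $\mu_\phi^2,\lambda,\lambda',\kappa>0$. At fixed $\sum_k|\phi_k|^2$, the $\lambda'$ term is smallest for equal moduli. The same holds for the cubic term, by the inequality of arithmetic and geometric means. Up to a gauge transformation, the global minimum of $V_\phi$ is therefore $\langle\phi_k\rangle=f/\sqrt2$, which preserves $Z_3$.

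Write $|\phi_k|=(f+\sigma_k)/\sqrt2$. The stationarity condition and the common mass of the two modes with $\sum_k\sigma_k=0$ are

$$3\lambda f^2-\frac{\kappa f}{\sqrt2}=\mu_\phi^2,\qquad m_\sigma^2=6\lambda'f^2+\sqrt2\,\kappa f . \tag{12}$$

The symmetric mode has squared mass $3\lambda f^2+\mu_\phi^2>0$.

We denote the other vacuum expectation values (VEVs) by $\langle s\rangle=v_s/\sqrt2$, with $v_{0,\dots,3}$ for the doublets and $v=246$ GeV. The fields $H_0,\chi,\Phi,\Phi'$ have negative squared masses. The fields $S_{1,2}$ and $H_{1,2,3}$ have positive ones and acquire induced VEVs through Eq. (11). We assume

$$F^2\equiv v_\Phi^2+9v_{\Phi'}^2\gg f^2\gg v_\chi^2/9,\ v_{S_{1,2}}^2,\ v^2 .$$

The portal couplings of $\Phi$ and $\Phi'$ to the other scalars are taken to be at most of order $f^2/F^2$. This is radiatively stable for a small $X_c$ gauge coupling, since both fields are neutral under $X_{a,b}$.

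There are twelve neutral phases, and Eqs. (10) and (11) contain eight phase-dependent monomials. Read in the order written, each monomial contains a field absent from the earlier ones, so their phases are linearly independent. Each cosine can then be minimized separately, and the pseudoscalar mass matrix has rank eight. The four zero modes are eaten by $Z$ and the three new gauge bosons. *No physical Goldstone boson remains.*

The doublet–singlet terms are essential for this count. The potential of Ref. [6] lacks them, so its doublets and singlets rotate independently and at least two physical massless modes survive.

### A. Neutral gauge boson sector

*Contact interactions.* We absorb the gauge couplings into the gauge fields $A_\mu=(A^a_\mu,A^b_\mu,A^c_\mu)$. The couplings and the mutual kinetic mixing then appear only in the kinetic terms, which can be dropped at low momentum. Eliminating $A_\mu$ from $A_\mu^TJ^\mu+\frac12A_\mu^T\mathcal MA^\mu$ gives

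$$\mathcal L_{\rm eff}=-\frac12\langle J_\mu,J^\mu\rangle,\qquad\langle p,q\rangle\equiv p^T\mathcal M^{-1}q,\qquad\mathcal M=\sum_sv_s^2\,X(s)X(s)^T . \tag{13}$$

The form $\langle p,q\rangle$ is bilinear, with no complex conjugation.

By the *symmetric limit* we mean that the three $\phi_k$ have equal VEVs and that only $f$ and $F$ are kept in $\mathcal M$. In this limit

$$\mathcal M={\rm diag}\Big(6f^2,\ 2f^2,\ \frac49F^2\Big). \tag{14}$$

Defining $\Lambda=\sqrt6f$, we find

$$\langle n,n\rangle=\frac1{6f^2}-\frac13\cdot\frac1{2f^2}=0,\qquad\langle n,n^*\rangle=\frac2{\Lambda^2},\qquad\langle n,x_k\rangle=\frac{2\omega^k}{\Lambda^2}. \tag{15}$$

*The complex charge vector $n$ is null for any gauge couplings and any kinetic mixing among the new bosons.* If the kinetic terms are diagonal in the basis (2), the masses are $m_{Z'_a}=\sqrt6\,g_af$, $m_{Z'_b}=\sqrt2\,g_bf$ and $m_{Z'_c}=2g_cF/3$.

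Kinetic mixing with hypercharge adds a flavor-universal term to $J^\mu$, which affects neither meson mixing nor lepton universality. Mass mixing with the $Z$ gives lepton-universal corrections of relative order $(v_2^2+v_3^2)/v^2$. We neglect both.

*Fermion sector.* Define $\hat Q_j=\sum_k\omega^{-jk}Q_k/\sqrt3$, together with $m=\sqrt{3/2}\,yf$, $m'=\sqrt{3/2}\,y'f$ and $m''=y''v_\chi/\sqrt2$. The mass terms in Eq. (7) become

$$(M\bar{\hat Q}_{0L}+m\bar q_2)\hat Q_{0R}+(M\bar{\hat Q}_{1L}+m'\bar Q'_L)\hat Q_{1R}+M\bar{\hat Q}_{2L}\hat Q_{2R}+(M'\bar Q'_L+m''\bar q_3)Q'_R . \tag{16}$$

The light doublets are $\hat q_1=q_1$ and the two combinations $\hat q_{2,3}$ on which the coefficients of all four right-handed fields vanish. Dropping the heavy states, we have

$$\begin{aligned}(q_2,\ \hat Q_{0L})&=\frac{(M,\,-m)}{\sqrt{M^2+m^2}}\;\hat q_2\equiv(\zeta_2,-\xi_2)\,\hat q_2,\\(q_3,\ Q'_L,\ \hat Q_{1L})&=\frac{(MM',\,-Mm'',\,m'm'')}{\sqrt{M^2M'^2+m''^2(M^2+m'^2)}}\;\hat q_3\equiv(\zeta_3,-\zeta',\xi_3)\,\hat q_3 .\end{aligned} \tag{17}$$

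Equation (3) implies $\sum_kx_k\bar Q_k\gamma^\mu Q_k=n\sum_j\bar{\hat Q}_j\gamma^\mu\hat Q_{j+1}+\text{h.c.}$ Using Eq. (4) and $\xi\equiv\xi_2\xi_3$, the current of the light doublets is

$$\begin{aligned}J_q^\mu={}&X(q_2)\sum_i\bar{\hat q}_i\gamma^\mu\hat q_i+X(\Phi)\,\bar{\hat q}_1\gamma^\mu\hat q_1+\frac{\zeta_3^2}{3}x_2\,\bar{\hat q}_3\gamma^\mu\hat q_3\\&+\xi\big(n\,\bar{\hat q}_2\gamma^\mu\hat q_3+n^*\bar{\hat q}_3\gamma^\mu\hat q_2\big).\end{aligned} \tag{18}$$

The off-diagonal term lies along the null vector. Since $\sum_kx_k=0$, the mixing leaves the diagonal charge of $\hat q_2$ unchanged. Hence $Z'_{a,b}$ have equal diagonal couplings to the first two families, even for large $\xi_2$.

In the basis $\hat q_i$, Eq. (6) gives

$$M_d=\begin{pmatrix}\times&\times&0\\0&\times&0\\0&0&\times\end{pmatrix},\qquad M_u=\begin{pmatrix}\times&0&\times\\0&\times&\times\\0&0&\times\end{pmatrix}. \tag{19}$$

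The left-handed down rotation is a pure 1–2 rotation, $U_d=R_{12}$. Its angle and the three masses are arbitrary, because every positive $2\times2$ matrix has a triangular factorization.

In the up sector we neglect $m_u^2/m_c^2$ and set $(M_u)_{11}=0$. The second column then shows that the massless state has no $\hat q_2$ component. Thus $U_u^\dagger$ has a vanishing 1–2 entry and takes the form $R_{23}R_{13}$, with the CKM phase in $R_{13}$.

Conversely, for any such $U_u$, the matrix $U_u\,{\rm diag}(0,m_c^2,m_t^2)\,U_u^\dagger$ has rank two and its range contains $(0,1,0)^T$. It is therefore a sum of two positive rank-one terms, one of them along that vector. These define the last two columns of $M_u$. So $V=R_{23}R_{13}R_{12}$ is a general CKM matrix in its standard parametrization, and

$$\hat q_2=\begin{pmatrix}c_{23}\,c_L-s_{23}\,t_L\\-s_{12}\,d_L+c_{12}\,s_L\end{pmatrix},\qquad\hat q_3=\begin{pmatrix}V_{ub}^*u_L+V_{cb}^*c_L+V_{tb}^*t_L\\b_L\end{pmatrix}. \tag{20}$$

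Let $\Delta_{ij}$ be the coefficient of $\bar\psi_{iL}\gamma^\mu\psi_{jL}$ in Eq. (18) in the mass basis. Then

$$\begin{aligned}\Delta_{sb}&=\xi c_{12}\,n,\qquad\Delta_{db}=-\xi s_{12}\,n,\qquad\Delta_{ds}=s_{12}c_{12}X(\Phi),\\\Delta_{uc}&=V_{ub}\Big[\xi c_{23}\,n^*+V_{cb}\Big(\frac{\zeta_3^2}{3}x_2-X(\Phi)\Big)\Big].\end{aligned} \tag{21}$$

The right-handed $sb$ and $db$ couplings vanish at this order. The right-handed $ds$ coupling is about $m_d/m_s$ times the left-handed one, and the right-handed $uc$ coupling is negligible.

The charged-lepton and Dirac neutrino mass matrices are diagonal, so the new gauge bosons conserve charged-lepton flavor. No scalar has the charge needed for $N_2N_3$ or $N_3N_3$. Equation (8) gives

$$M_N=\begin{pmatrix}A&B&C\\B&D&0\\C&0&0\end{pmatrix},\qquad M_N^{-1}=\frac1{C^2D}\begin{pmatrix}0&0&CD\\0&C^2&-BC\\CD&-BC&B^2-AD\end{pmatrix}. \tag{22}$$

The seesaw matrix $m_\nu=-M_DM_N^{-1}M_D^T$ has $(m_\nu)_{ee}=(m_\nu)_{e\mu}=0$ and four free entries. This is the texture $A_1$ [18], one of only two two-zero textures that survive the CMB and BAO bound [7]. According to Ref. [7], it requires normal ordering, $\sum m_\nu=0.065$–$0.068$ eV and $0.6\lesssim\delta_{CP}/\pi\lesssim1.4$.

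### B. Flavor and collider phenomenology

*$b\to s\ell^+\ell^-$.* We use the normalization

$$\mathcal L=\frac{G_F\alpha}{\sqrt2\,\pi}V_{tb}V_{ts}^*\,\Delta C_9^\ell\,(\bar s_L\gamma^\mu b_L)(\bar\ell\gamma_\mu\ell),\qquad\Lambda_9^{-2}\equiv\frac{G_F\alpha|V_{tb}V_{ts}|}{\sqrt2\,\pi}. \tag{23}$$

By Eq. (13), the coefficient of this operator is $-\langle\Delta_{sb},X(\ell)\rangle$. The lepton charges are $X(e)=-(1,0,1)$, $X(\mu)=-(1,0,-1)$ and $X(\tau)=-(0,1,-1)$. Since $V_{ts}$ is negative up to a phase of $1^\circ$, we obtain

$$\Delta C_9^e=\Delta C_9^\mu=-\xi c_{12}\frac{\Lambda_9^2}{\Lambda^2},\qquad\Delta C_9^\tau=-i\sqrt3\,\Delta C_9^\mu,\qquad\Delta C_{10}=\Delta C'_{9,10}=0 . \tag{24}$$

Electrons and muons differ only in $X_c$, and $n$ has no component in that direction. The ratios $R_K$ and $R_{K^*}$ therefore remain SM-like.

*Neutral meson mixings.* The coefficient of $(\bar\psi_{iL}\gamma^\mu\psi_{jL})^2$ in $-\mathcal L_{\rm eff}$ is $\frac12\langle\Delta_{ij},\Delta_{ij}\rangle$. For $B_q$ mesons we write $M_{12}=M_{12}^{\rm SM}(1+h_q)$, where [19]

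$$h_q=\frac{\eta\,\langle\Delta_{qb},\Delta_{qb}\rangle}{4\sqrt2\,G_FR_{\rm SM}(V_{tb}V_{tq}^*)^2},\qquad|h_s|\equiv\Lambda_B^2\,|\langle\Delta_{sb},\Delta_{sb}\rangle| . \tag{25}$$

Here $R_{\rm SM}=1.34\times10^{-3}$ is the SM loop factor, and $\eta\simeq0.76$ accounts for QCD running.

We first state the bound to be overcome. Consider any number of heavy bosons with left-handed $bs$ couplings of a common phase, so that $\Delta_{sb}$ is a phase times a real vector. The form (13) is positive on real vectors. With $\Lambda_\ell^{-2}=\langle X(\ell),X(\ell)\rangle$, the Cauchy–Schwarz inequality gives

$$|\Delta C_9^\ell|\le\frac{\Lambda_9^2}{\Lambda_B\Lambda_\ell}\sqrt{|h_s|}. \tag{26}$$

For one boson this is the known bound [8]. It does not apply to our $\Delta_{sb}$. Instead, Eqs. (15) and (21) give

$$h_s=h_d=0 \tag{27}$$

in the symmetric limit, for every value of $\xi$. In terms of mass eigenstates, the $bs$ coupling divided by the mass is $\xi c_{12}/\Lambda$ for $Z'_a$ and $-i\xi c_{12}/\Lambda$ for $Z'_b$. *These are the two tandem conditions of Ref. [13], now consequences of the symmetry.*

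Loops of the $Z_3$-preserving couplings cannot spoil this result. To see this, switch off the $Z_3$-breaking terms and work at zeroth order in the new gauge couplings. Diagrams without new gauge bosons conserve the $Z_3$ charge, which $(\bar sb)^2$ and $(\bar db)^2$ change by two units. Scalar exchange and the $\phi_k$–$Q_k$ boxes therefore do not contribute.

Gauge exchange is still given by Eq. (13), with loop-corrected $J$ and $\mathcal M$. Let $\mathcal N_k$ be the number of $\phi_k$ minus the number of $Q_k$. The generators decompose as

$$X=X^{(0)}+n\sum_k\omega^{-k}\mathcal N_k+n^*\sum_k\omega^{k}\mathcal N_k ,$$

where $X^{(0)}$ commutes with $Z_3$. Only the second term carries the $Z_3$ charge needed for $b\to s,d$, so $\Delta_{sb}$ and $\Delta_{db}$ remain proportional to $n$. Likewise, the contribution of the last two terms to $\mathcal M$ must be proportional to $nn^\dagger+n^*n^T$, for which $n$ is null. Within the $(a,b)$ block, $X^{(0)}$ contributes only through the small VEVs treated below.

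For $K$ and $D$ mesons, Eqs. (14), (15) and (21) give the coefficients

$$C_K=\frac{s_{12}^2c_{12}^2}{2F^2},\qquad C_D=\frac{2\zeta_3^2V_{ub}^2V_{cb}}{3\Lambda^2}\Big(\omega\,\xi c_{23}+\frac{\zeta_3^2}{3}V_{cb}\Big)+\frac{V_{ub}^2V_{cb}^2}{2F^2}. \tag{28}$$

Kaon mixing involves only the high scale $F$. Its coefficient is real in the convention where $V_{ud}V_{us}^*$ is real, so it is constrained by $\Delta m_K$ rather than $\epsilon_K$. A right-handed coupling of relative size $r$ multiplies the amplitude by about $1-r/0.004$ [12], which has modulus 12 for $r\simeq m_d/m_s$. In $D$ mixing the $\xi^2$ term cancels, and the remainder is suppressed by $V_{ub}^2V_{cb}$.

*Residual mixing.* We now leave the symmetric limit and work to first order. For a triple $t_k$, define $\hat t=\frac13\sum_k\omega^{-k}t_k$. Let the VEVs of the $\phi_k$ obey $f_k^2=f^2(1+\rho_k)$ with $\sum_k\rho_k=0$. For large $F$, the $(a,b)$ block of $\mathcal M$ is $f^2\sum_k(1+\rho_k+\epsilon_k)x_kx_k^T$, where

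$$\epsilon_0=\frac{v_{S_1}^2+v_{S_2}^2}{f^2},\qquad\epsilon_1=0,\qquad\epsilon_2=\frac{v_\chi^2}{9f^2}.$$

Expanding the inverse and using Eq. (15), we get

$$\langle n,n\rangle=-f^2\sum_k(\rho_k+\epsilon_k)\Big(\frac{2\omega^k}{\Lambda^2}\Big)^2=-\frac{2(\hat\rho+\hat\epsilon)}{\Lambda^2}. \tag{29}$$

The current changes as well. If the couplings and masses also depend on $k$, the light fields satisfy $Q_{kL}=-f_k(y_kq_2+y'_k\omega^kQ'_L)/(\sqrt2M_k)$. Let $w_k$ be the fractional deviation of $y_ky'_kf_k^2/M_k^2$ from its mean. In the off-diagonal current, $n$ is replaced by

$$n'=\frac13\sum_k(1+w_k)\,\omega^kx_k=n+\hat w\,n^* .$$

The light fields must also be orthonormalized again. We keep $q_3\propto\hat q_3$, which identifies $b_L$ up to terms of order $\hat w\,m_s^2/m_b^2$. This step changes the off-diagonal current only at second order, because the non-universal diagonal charge of $\hat q_2$ is itself of first order. With $z\equiv\Lambda^2\langle n',n'\rangle$, we obtain

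$$z=4\hat w-2\hat\rho-2\hat\epsilon,\qquad|\Delta C_9^{e,\mu}|=\frac{\Lambda_9^2}{\Lambda_B\Lambda}\sqrt{\Big|\frac{h_s}{z}\Big|},\qquad\Big|\frac{h_d}{h_s}\Big|=\Big|\frac{s_{12}V_{ts}}{c_{12}V_{td}}\Big|^2 . \tag{30}$$

Since $\Lambda_e=\Lambda_\mu\simeq\Lambda$, *the model exceeds the bound (26) by the factor $|z|^{-1/2}$.*

At tree level $w_k=\rho_k$. The $\rho_k$ arise from the terms $-\sum_kT_k\sigma_k$ in $V_{\rm link}$, with $T_0=\sum_im_{S_i}^2v_{S_i}^2/f$, $T_1=0$ and $T_2=\lambda_\chi v_\chi^3/2$. Equation (12) then gives

$$z_{\rm tree}=2(\hat\rho-\hat\epsilon),\qquad\hat\rho=\frac{2\hat T}{fm_\sigma^2}. \tag{31}$$

Gauge loops break $Z_3$, so the symmetry must be imposed at a definite scale $\mu_0$. We give the leading logarithm for diagonal kinetic terms with $g_b=\sqrt3\,g_a$. The gauge interactions of the $\phi_k$ are then $Z_3$-symmetric.

Let $G(\psi)=\sum_Ag_A^2X_A(\psi)^2$. The $k$-dependent one-loop terms in $16\pi^2\,d/d\ln\mu$ are $-3G(Q_k)$ for each of $\ln y_k$ and $\ln y'_k$, and $-6G(Q_k)$ for $\ln M_k$. Table I gives $G(Q_{1,2})-G(Q_0)=2g_a^2$, and therefore

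$$\delta z=4\,\delta\hat w=\frac{g_a^2}{\pi^2}\ln\frac{\mu_0}{m_{Z'_a}}. \tag{32}$$

*Bounds from LEP and the LHC.* On the first two families $Z'_a$ acts as an ordinary $B-L$ boson with $m_{Z'_a}/g_a=\Lambda$. The boson $Z'_b$ has no diagonal coupling to them. LEP requires $\Lambda\gtrsim7$ TeV [20].

The quark–lepton contact coefficient $1/(3\Lambda^2)$ corresponds to a conventional compositeness scale $\sqrt{12\pi}\,\Lambda$. The ATLAS limits on that scale reach 36 TeV for a single chiral structure [21]. Dilepton resonance searches exclude a sequential $Z'$ below 5.5 TeV [22].

## III. Numerical analysis

The numbers below follow by substitution into closed formulas. No scan or global fit is performed. We use $\alpha=1/128$, $s_{12}=0.225$, $s_{23}=0.0418$, $s_{13}=0.00373$ and a CKM phase of $1.147$ rad [23]. These give $\Lambda_9=34.5$ TeV, $\Lambda_B=71.5$ TeV and $|h_d/h_s|=1.22$.

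We adopt $|h_{s,d}|\le0.1$ as the tolerance. Equation (26) then reads $|\Delta C_9^\ell|\le5.3\ {\rm TeV}/\Lambda_\ell$. This is $0.75$ at the LEP limit and $0.27$ at the scale used below.

Our benchmark point, with dimensionful quantities in TeV, is

$$\begin{aligned}&f=8,\quad v_\chi=3,\quad v_{S_{1,2}}=0.5,\quad F=3000,\quad M=M'=m=m'=3,\quad m''=2,\\&m_\sigma=8,\quad m_{S_{1,2}}=3,\quad m_{H_{1,2,3}}=10,\quad\lambda_\chi=0.05,\quad v_{1,2,3}/v=0.1,\\&g_a=g_b/\sqrt3=0.357,\quad g_c=0.01 .\end{aligned} \tag{33}$$

It corresponds to $y=y'=0.31$, $y''=0.94$, $\xi=2/\sqrt{34}$, $\zeta_3^2=9/17$ and $\Lambda=19.6$ TeV. The new gauge bosons have masses 7, 7 and 20 TeV. The vector-like quarks have masses 2.5, 3.0, 4.2 and 5.0 TeV.

We find $|\hat\epsilon|=0.0045$ and $|\hat\rho|=0.0008$, so $|z_{\rm tree}|\le0.011$. Equation (30) gives $|h_s|=1.49\,|z|$. Table III collects the results. A single boson with the same $\Delta C_9$ and $\Lambda_\ell$ corresponds to $z=1$ and gives $|h_s|=1.49$.

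**Table III.** Tree-level results at the point (33). The last three rows are in TeV$^{-2}$.

| Quantity | Model | Target or limit |
|---|---|---|
| $\Delta C_9^e=\Delta C_9^\mu$ | $-1.03$ | about $-1$ |
| $\lvert h_s\rvert$ | $\le0.016$ | $0.1$ |
| $\lvert h_d\rvert$ | $\le0.020$ | $0.1$ |
| $\Lambda$ | 19.6 TeV | $>7$ TeV [20] |
| $\sqrt{12\pi}\,\Lambda$ | 120 TeV | $>36$ TeV [21] |
| $12\,C_K$ (real) | $3\times10^{-8}$ | $9\times10^{-7}$ [24] |
| Left–right kaon operator from $H_1$ (real) | $\sim10^{-11}$ | $7\times10^{-9}$ [24] |
| $\lvert C_D\rvert$ | $2\times10^{-10}$ | $\sim10^{-8}$ for the imaginary part [25] |

The $H_1$ entry is $(y^d_{12})^2s_{12}^2(m_d/m_s)/m_{H_1}^2$ with $y^d_{12}\simeq5\times10^{-4}$. The doublets $H_{2,3}$ couple almost only to $t_R$ and give negligible tree-level mixing.

The gauge logarithm (32) adds $0.013$ to $z$ per unit of $\ln\mu_0$. For $\mu_0$ between 7 and 100 TeV, this gives $|z|\le0.045$, $|h_s|\le0.07$ and $|h_d|\le0.09$. The gain over Eq. (26) is thus more than 9 at tree level and more than 4 with this running included.

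The same asymmetry shifts the diagonal charge of $\hat q_2$ by $-\xi_2^2(\hat wn+\hat w^*n^*)$. This induces an $s\to d\nu\bar\nu$ coefficient of at most $2\sqrt3\,s_{12}c_{12}\xi_2^2|\hat w|/\Lambda^2$. For $|\hat w|\le0.01$, it is below 8% of the SM amplitude.

We have only estimated the following effects.

- Top loops transmit the $Z_3$ breaking in $V_{ts}$. They give $\delta z\sim(4|V_{ts}|/3\xi)(y_t^2/16\pi^2)\ln(m_{Z'_a}^2/m_t^2)\approx0.006$.
- The omitted term $y^d_{32}\bar q_3H_3d_2$ produces a right-handed mixing angle $\theta_R\simeq0.002\,y^d_{32}/y^d_{22}$. With the left–right enhancement of Ref. [12], it gives $|\delta z|\simeq20\,\theta_R$. This is at most $0.01$ for $y^d_{32}\lesssim y^d_{22}/4$, a value well above the loop-induced one. The other two omitted light-quark couplings can be as large as $y^u_{11}$ and $y^d_{11}$.
- The $Z'_a$ couples to light quarks with strength $g_a/3$, and its dielectron branching fraction is at most $3/13$. Its dilepton rate is therefore at most about three times that of a sequential $Z'$ of equal mass. The fall of the parton luminosity between 5.5 and 7 TeV more than compensates for this factor.

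The one-loop beta-function coefficients of $g_a$ and $g_b$ are $63.5$ and $20.4$. The relation $g_b^2=3g_a^2$ is thus nearly stable, and the Landau poles lie near $10^5$ TeV, above $F$.

## IV. Conclusions and Discussions

We have built a renormalizable model with gauged $\prod_iU(1)_{B_i-L_i}$ that gives $\Delta C_9^e=\Delta C_9^\mu\simeq-1$. A custodial $Z_3$ places the $b\to s$ and $b\to d$ currents along a null vector of the inverse gauge-boson mass matrix. Their tree-level contributions to $B_s$ and $B_d$ mixing then vanish in the symmetric limit, and Eq. (30) gives the leading correction. The cancellation does not depend on hadronic matrix elements, unlike that of Ref. [12], and it completes the mechanism of Ref. [13]. Compared with Ref. [6], the model respects $R_{K^{(*)}}$, needs no tuning between tree and box diagrams, and has a neutrino texture allowed by cosmology.

Besides $(m_\nu)_{ee}=0$ and the neutrino mass sum, there are two direct tests. First, Eq. (21) fixes the $b\to d$ coefficient, normalized with $V_{tb}V_{td}^*$:

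$$\frac{\Delta C_9^{bd}}{\Delta C_9^{bs}}=-\frac{s_{12}V_{ts}^*}{c_{12}V_{td}^*}\simeq1.1\,e^{-i\,24^\circ}. \tag{34}$$

Present $B^+\to\pi^+\mu^+\mu^-$ data mildly disfavor a shift common to both transitions [5], so better data could exclude this pattern. Second, the coefficient $C_L^{\rm SM}\simeq-6.3$ of $b\to s\nu_\ell\bar\nu_\ell$ is shifted by $\Delta C_9^\ell/2$. At the benchmark point this raises the $B\to K^{(*)}\nu\bar\nu$ rates by 12%.

The model has limitations. Its field content is large, and it does not explain the electroweak or Yukawa hierarchies. The size of $\Delta C_9$ is an input, and its reality follows from placing the quark-sector CP violation in one coupling. The $Z_3$ is broken by the gauge charges, and we have included that breaking only at leading-logarithmic order. A full one-loop matching and a global fit remain to be done.
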